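# Absolute Galois Groups of Fields with Slowly Growing Local Degrees

Claude

*Autonomous unpublished manuscript*

Let $F$ and $F'$ be algebraic extensions of $\mathbb{Q}$ with absolute Galois groups $G_F$ and $G_{F'}$. If both fields have finite degree, then by the theorem of Neukirch and Uchida every isomorphism $G_F\to G_{F'}$ is conjugation by an element of $G_{\mathbb{Q}}$, so that $F\cong F'$, see [9] theorem (12.2.1). For infinite degree this is false in general. In the familiar counterexamples, however, almost all local degrees are infinite, and already the first step of the proof, the recognition of the primes by their decomposition groups, breaks down.

Positive results for infinite degree are due to Ozaki and to Minamide-Sawada-Tsujimura, see [6] theorem D and the introduction of that paper. The theorem in [6] covers all subfields of the maximal prime-to-$l$ extension of a number field. By Čebotarev's theorem it therefore covers all fields with *bounded* local degrees. This leaves the question whether it is enough that the local degrees are finite, or at least that they grow slowly. We show that no rate of growth is slow enough.

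**Theorem 1:** *Let $f\geq 1$ be a function on the prime numbers with $f(p)\to\infty$. Then there exist infinitely many pairwise non-isomorphic Galois extensions $F_1,F_2,\dots$ of $\mathbb{Q}$ with the following properties.*

(i) *At every prime the fields $F_i$ have the same completion. At $p$ it is abelian over $\mathbb{Q}_p$, of degree at most $f(p)$ and of ramification index at most 2.*

(ii) *For all $i,j$ there is an isomorphism $G_{F_i}\xrightarrow{\sim}G_{F_j}$ whose restriction to each decomposition group is conjugation by some element of $G_{\mathbb{Q}}$.*

Together with [6] this decides the question for every non-decreasing $f$: the Neukirch-Uchida theorem holds for the fields with local degrees at most $f(p)$ if and only if $f$ is bounded.

The examples come from a class of fields whose absolute Galois group can be determined completely. Let $k$ be a number field and let $E=(E_{\mathfrak p})$ be a system of finite Galois extensions $E_{\mathfrak p}|k_{\mathfrak p}$, one for *every* prime $\mathfrak p$ of $k$, archimedean or not. We call $E$ *growing* if

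$(*)$  for every $n\geq1$, almost all $E_{\mathfrak p}$ contain the unramified extension of $k_{\mathfrak p}$ of degree $n$ and a ramified quadratic extension of $k_{\mathfrak p}$.

Let $k^E$ be the maximal Galois extension of $k$ whose completions lie in the fields $E_{\mathfrak p}$.

**Theorem 2:** *Let $E$ be a growing system and let $\mathcal C$ be the Cantor set. Then the completions of $k^E$ are the fields $E_{\mathfrak p}$, and there is an isomorphism*

$$\underset{\mathfrak p}{\bigstar}\ \underset{c\in\mathcal C}{\bigstar}\ G_{E_{\mathfrak p}}\ \xrightarrow{\sim}\ G_{k^E}$$

*which maps the factors of the free profinite product onto decomposition groups.*

**Corollary:** *The Galois group of the maximal unramified extension of $k^E$ is a free profinite group of countably infinite rank.*

For splitting conditions at finitely many primes, the free product decomposition was found by Fried-Haran-Völklein [2] for the totally real numbers and by Pop [10] in general. It rests on the local-global principle of Moret-Bailly [7], see also [3]. Ershov [1] has constructed fields with a local-global principle for infinitely many primes, but there only one prolongation of each prime is subject to a condition.

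The main new point is a local-global principle with conditions at all prolongations of all primes, theorem (1.6). Here one meets a circle. Local conditions at finitely many primes force points of large degree, and for points of large degree further fields $E_{\mathfrak p}$ are too small. We avoid this by using a pencil of divisors in which one member is a sum of divisors of bounded degree.

# 1  Points with local conditions at all primes

We fix algebraic closures $\bar k$ of $k$ and $\bar k_{\mathfrak p}\supseteq E_{\mathfrak p}$ of $k_{\mathfrak p}$. Thus

$$k^E=\{a\in\bar k\mid \sigma a\in E_{\mathfrak p}\text{ for all }\mathfrak p\text{ and all $k$-embeddings }\sigma:\bar k\to\bar k_{\mathfrak p}\}.$$

From now on $E$ is a growing system.

*Example:* Let $k=\mathbb{Q}$ and let $f$ be as in theorem 1. Put $E_\infty=\mathbb{R}$, and $E_p=\mathbb{Q}_p$ if $f(p)<2$. For the other $p$ let $m\geq1$ be maximal with $2\cdot m!\leq f(p)$, and let $E_p$ be the compositum of $\mathbb{Q}_p(\sqrt p)$ and the unramified extension of degree $m!$. This system is growing.

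**Remark 1:** A system remains growing if finitely many of its members are changed. Let $K|k$ be a finite extension inside $k^E$. For each prime $\mathfrak P|\mathfrak p$ of $K$ we embed $K_{\mathfrak P}$ into $E_{\mathfrak p}$ and put $E_{\mathfrak P}=E_{\mathfrak p}$. Since almost all primes are unramified in $K|k$, this gives a growing system over $K$, and $K^E=k^E$.

**Definition 1.1** *Let $X$ be a smooth variety over $k$.*

(i) *A* **local condition** *at $\mathfrak p$ is a non-empty open subset $\Omega_{\mathfrak p}\subseteq X(E_{\mathfrak p})$ which is invariant under $G(E_{\mathfrak p}|k_{\mathfrak p})$.*

(ii) *A finite subscheme $D$ of $X$, defined over $k$ or $k_{\mathfrak p}$,* **satisfies** *$\Omega_{\mathfrak p}$ if it is reduced and $D(\bar k_{\mathfrak p})\subseteq\Omega_{\mathfrak p}$.*

(iii) *If $Y\to X$ is a finite étale covering, not necessarily connected, then $\Omega_{\mathfrak p}(Y)$ is the set of points of $X(E_{\mathfrak p})$ all of whose preimages in $Y(\bar k_{\mathfrak p})$ are $E_{\mathfrak p}$-rational.*

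The set $\Omega_{\mathfrak p}(Y)$ is open and invariant. A fixed reduced finite $k$-subscheme of $X$ satisfies $\Omega_{\mathfrak p}(Y)$ for almost all $\mathfrak p$. Indeed, its preimage in $Y$ splits over a finite Galois extension of $k$, and by $(*)$ almost all completions of this extension lie in $E_{\mathfrak p}$.

Let $C$ be a smooth projective geometrically irreducible curve of genus $g$ over $k$, with Jacobian $J$. The map $C^d\to\mathrm{Sym}^dC$ is étale at tuples with distinct entries, so there it is a local homeomorphism on $E_{\mathfrak p}$-points. Hence the divisors which satisfy a given local condition form an *open* subset of $(\mathrm{Sym}^dC)(k_{\mathfrak p})$.

The compactness argument in the first lemma is that of [7].

**Lemma 1.2** *Let $H$ be a line bundle on $C$ of degree $h>0$ and let $\Omega_{\mathfrak p}$ be a local condition. Then there exists $m_0\geq1$ such that, for every positive multiple $m$ of $m_0$, the bundle $H^m$ has a section over $k_{\mathfrak p}$ whose divisor satisfies $\Omega_{\mathfrak p}$.*

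**Proof:** The set $\Omega_{\mathfrak p}$ is infinite, so it contains infinitely many Galois orbits of the same size. Thus there is a $k_{\mathfrak p}$-rational divisor $D$ satisfying $\Omega_{\mathfrak p}$ whose degree $d$ is larger than $2g$ and divisible by $h$. Let $W\subseteq(\mathrm{Sym}^dC)(k_{\mathfrak p})$ be the open set of all divisors satisfying $\Omega_{\mathfrak p}$. The map $\mathrm{Sym}^dC\to\mathrm{Pic}^d_C$ is smooth. So the image of $W$ contains $[D]+U$ for a neighbourhood $U$ of $0$ in $J(k_{\mathfrak p})$. Put

$$a=[D]-\tfrac dh[H]\in J(k_{\mathfrak p}).$$

As $J(k_{\mathfrak p})$ is compact, there is an $N\geq1$ with $-Na\in U$. Choose $D'\in W$ with $[D']=[D]-Na$. Then

$$(N-1)[D]+[D']=m_0[H],\qquad m_0=Nd/h.$$

The linear systems $|D|$ and $|D'|$ have no base points, and $W$ meets each of them in a Zariski dense subset. For $j\geq1$ we can therefore find in $W$ a collection of $j(N-1)$ members of $|D|$ and $j$ members of $|D'|$ with pairwise disjoint supports. Their sum satisfies $\Omega_{\mathfrak p}$. It is the divisor of a section of $H^{jm_0}$ over $k_{\mathfrak p}$, because $\mathrm{Pic}(C_{k_{\mathfrak p}})$ injects into $\mathrm{Pic}(C_{\bar k_{\mathfrak p}})$. □

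**Lemma 1.3** *Let $Y$ be a smooth projective curve over $k$, not necessarily connected, and let $y:Y\to\mathbb{P}^1$ be a finite morphism whose ramification indices are at most 2. Then there is a finite set of primes such that for all $\mathfrak p$ outside this set and all $t\in k$, every $\bar k_{\mathfrak p}$-point of $y^{-1}(t)$ is $E_{\mathfrak p}$-rational.*

**Proof:** Let $d=\deg y$. The local rings of the geometric fibres of $y$ have length at most 2. This is a constructible condition on the base. Hence for almost all $\mathfrak p$ the morphism $y$ extends to a finite flat morphism onto $\mathbb{P}^1_{\mathcal O_{\mathfrak p}}$ with the same property.

For such a prime, $t$ extends to an $\mathcal O_{\mathfrak p}$-point of $\mathbb{P}^1$, and the fibre over it is the spectrum of a free $\mathcal O_{\mathfrak p}$-algebra $R$ of rank $d$. Let $k'|k_{\mathfrak p}$ be unramified of degree $d!$. Then $R\otimes\mathcal O_{k'}$ is a product of local algebras having the same residue field as $k'$, and each of them has rank at most 2. So every point of $y^{-1}(t)$ is rational over an extension of $k'$ of degree at most 2.

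If $\mathfrak p\nmid2$, all these extensions lie in the compositum of the unramified extension of $k_{\mathfrak p}$ of degree $2\cdot d!$ with any ramified quadratic extension of $k_{\mathfrak p}$. Now apply $(*)$. □

In the next two statements $Y\to C$ is a finite étale covering, and a local condition $\Omega_{\mathfrak p}\subseteq C(E_{\mathfrak p})$ is given for every $\mathfrak p$.

**Lemma 1.4** *Let $S$ be a finite set of primes with $\Omega_{\mathfrak p}\supseteq\Omega_{\mathfrak p}(Y)$ for $\mathfrak p\notin S$. Let $M$ be a line bundle of degree at least $2g+2$, and let $s\in H^0(C,M)$ be a section whose divisor satisfies $\Omega_{\mathfrak p}$ for all $\mathfrak p\notin S$.*

*Then for every $s'$ in a non-empty Zariski open subset of $H^0(C,M)$ the sections $s,s'$ have no common zero, and there is a finite set of primes $\Sigma$, disjoint from $S$, with the following property: if $t\in k$ is sufficiently large at the primes of $\Sigma$ and avoids a finite set, then $\mathrm{div}(s'-ts)$ satisfies $\Omega_{\mathfrak p}$ for all $\mathfrak p\notin S$.*

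**Proof:** By Riemann-Roch, the sections vanishing to order at least 3 at a given geometric point form a subspace of codimension 3. So the divisors having a point of multiplicity at least 3 form a closed subset $Z\subseteq|M|$ of codimension at least 2, and $\mathrm{div}(s)\notin Z$. For general $s'$ the line through $\mathrm{div}(s)$ and $\mathrm{div}(s')$ misses $Z$, and $s'$ has no zero in common with $s$.

Then the ramification indices of $s'/s:C\to\mathbb{P}^1$ are at most 2, and the same holds for the composite $Y\to C\to\mathbb{P}^1$. Let $\Sigma$ be the set of primes outside $S$ which are exceptional in (1.3) for this composite.

The divisor $\mathrm{div}(s'-ts)$ is the fibre of $s'/s$ over $t$, and it is reduced for all but finitely many $t$. For $\mathfrak p\notin S\cup\Sigma$ it then satisfies $\Omega_{\mathfrak p}(Y)$ by (1.3). For $\mathfrak p\in\Sigma$ it tends to $\mathrm{div}(s)$ as $|t|_{\mathfrak p}\to\infty$, and satisfying $\Omega_{\mathfrak p}$ is an open property. □

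**Proposition 1.5** *If $\Omega_{\mathfrak p}\supseteq\Omega_{\mathfrak p}(Y)$ for almost all $\mathfrak p$, then infinitely many closed points of $C$ satisfy $\Omega_{\mathfrak p}$ for every $\mathfrak p$.*

**Proof:** Let $H$ be a line bundle of degree at least $2g+2$ and let $s_0$ be a section with reduced divisor. Choose a finite set $S$ such that for $\mathfrak p\notin S$ we have $\Omega_{\mathfrak p}\supseteq\Omega_{\mathfrak p}(Y)$ and $\mathrm{div}(s_0)$ satisfies $\Omega_{\mathfrak p}$. Applying (1.4) to $s_0$ and varying $t$, we obtain infinitely many sections $s_1,s_2,\dots$ of $H$ whose divisors are pairwise disjoint and satisfy $\Omega_{\mathfrak p}$ for all $\mathfrak p\notin S$.

By (1.2) there is an $m$ such that, for every $\mathfrak p\in S$, the bundle $H^m$ has a section $s_{\mathfrak p}$ over $k_{\mathfrak p}$ whose divisor satisfies $\Omega_{\mathfrak p}$. However large $m$ may be, the divisor of

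$$s=s_1s_2\cdots s_m\in H^0(C,H^m)$$

satisfies $\Omega_{\mathfrak p}$ for all $\mathfrak p$ outside the *same* set $S$. So we can apply (1.4) to $s$. By weak approximation we choose the section $s'$ so close to $s_{\mathfrak p}$ that $\mathrm{div}(s')$ satisfies $\Omega_{\mathfrak p}$ for all $\mathfrak p\in S$.

There are infinitely many $t\in k$ which are sufficiently small at $S$ and sufficiently large at $\Sigma$. For all but finitely many of them, $\mathrm{div}(s'-ts)$ satisfies $\Omega_{\mathfrak p}$ for every $\mathfrak p$. These divisors are pairwise disjoint. □

**Theorem 1.6** *Let $X$ be a smooth geometrically irreducible variety over $k$ and let $Y\to X$ be a finite étale covering. Assume that*

(a) *$Y=X$, or*

(b) *$X$ is open and dense in a projective variety $\bar X$, with complement of codimension at least 2.*

*For every $\mathfrak p$ let $\Omega_{\mathfrak p}\subseteq X(E_{\mathfrak p})$ be a local condition, with $\Omega_{\mathfrak p}\supseteq\Omega_{\mathfrak p}(Y)$ for almost all $\mathfrak p$. Then some closed point of $X$ satisfies $\Omega_{\mathfrak p}$ for every $\mathfrak p$. In particular, $X(k^E)\neq\varnothing$.*

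**Proof:** We may assume that $\dim X\geq1$. In case (a) we may also assume that $X$ is affine, since the sets $\Omega_{\mathfrak p}$ are Zariski dense.

Let $Q$ be any closed point of $X$. It satisfies $\Omega_{\mathfrak p}$ for all $\mathfrak p$ outside a finite set $S$. For $\mathfrak p\in S$ choose a point $x_{\mathfrak p}\in\Omega_{\mathfrak p}$ lying over a closed point of $X$. Such points exist, as one sees from étale coordinates and the density of the algebraic numbers in $E_{\mathfrak p}$.

We cut $X$ with $\dim X-1$ general hypersurfaces of large degree through these finitely many closed points. By Bertini's theorem, see [5], we get a smooth geometrically irreducible curve $C^0\subseteq X$. By construction $\Omega_{\mathfrak p}\cap C^0(E_{\mathfrak p})\neq\varnothing$ for every $\mathfrak p$.

In case (b) the intersection of the hypersurfaces misses $\bar X\setminus X$. Thus $C^0$ is projective, and (1.5) applies to the restriction of $Y$ to $C^0$.

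In case (a) we apply (1.5) to the smooth completion $C$ of $C^0$ and the trivial covering. As local condition we take $C(E_{\mathfrak p})$ if $\Omega_{\mathfrak p}=X(E_{\mathfrak p})$, and $\Omega_{\mathfrak p}\cap C^0(E_{\mathfrak p})$ otherwise. One of the infinitely many resulting points lies on $C^0$. □

**Corollary 1.7** *For every $\mathfrak p$ there is a finite extension $k(a_{\mathfrak p})$ of $k$ inside $k^E$ all of whose completions above $\mathfrak p$ are equal to $E_{\mathfrak p}$. In particular, $k^E|k$ is infinite.*

**Proof:** Take $X=\mathbb{A}^1$, let $\Omega_{\mathfrak p}$ be the set of generators of $E_{\mathfrak p}|k_{\mathfrak p}$, and let $\Omega_{\mathfrak q}=E_{\mathfrak q}$ for $\mathfrak q\neq\mathfrak p$. The degrees $[E_{\mathfrak p}:k_{\mathfrak p}]$ are unbounded, which gives the last assertion. □

# 2  The absolute Galois group of $k^E$

We write

$$F=k^E,\qquad\Delta_{\mathfrak p}=G(\bar k_{\mathfrak p}|E_{\mathfrak p}).$$

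All homomorphisms are continuous. The field $E_{\mathfrak p}$ has only finitely many extensions of each degree. So $\mathrm{Hom}(\Delta_{\mathfrak p},G)$ is finite if $G$ is a finite group, and it is a profinite space if $G$ is a profinite group.

**Definition 2.1**

(i) *A* **marked group** *is a countably based profinite group $G$ together with non-empty closed subsets $\mathcal D_{\mathfrak p}(G)\subseteq\mathrm{Hom}(\Delta_{\mathfrak p},G)$, invariant under conjugation, such that*

&nbsp;&nbsp;&nbsp;&nbsp;(M1) *in each finite quotient of $G$ the set $\mathcal D_{\mathfrak p}(G)$ becomes $\{1\}$ for almost all $\mathfrak p$,*

&nbsp;&nbsp;&nbsp;&nbsp;(M2) *the images of the elements of all the $\mathcal D_{\mathfrak p}(G)$ generate $G$ topologically.*

(ii) *An* **epimorphism** *of marked groups is a surjective homomorphism $\varphi:G\to A$ with $\varphi\,\mathcal D_{\mathfrak p}(G)=\mathcal D_{\mathfrak p}(A)$ for all $\mathfrak p$.*

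(iii) *$G$ is* **universal** *if for all epimorphisms $\varphi:G\to A$ and $\pi:B\to A$, with $A$ and $B$ finite, there is an epimorphism $\psi:G\to B$ with $\pi\psi=\varphi$.*

A finite quotient of a marked group has a unique marking for which the projection is an epimorphism. The next lemma is proved by Iwasawa's back-and-forth method [4]. Characterizations by embedding problems with local data are also the basis of [2] and [10].

**Lemma 2.2** *Let $G$ and $G'$ be universal, and let $\varphi:G\to A$ and $\varphi':G'\to A$ be epimorphisms onto a finite marked group. Then there is an isomorphism of marked groups $\theta:G\to G'$ with $\varphi'\theta=\varphi$.*

**Proof:** Let $(N_i)$ and $(N'_i)$ be decreasing bases of open normal subgroups of $G$ and $G'$. Starting with $A_0=A$, $\varphi_0=\varphi$ and $\varphi_0'=\varphi'$, we construct epimorphisms $A_{i+1}\to A_i$ of finite marked groups and compatible epimorphisms $\varphi_i:G\to A_i$ and $\varphi'_i:G'\to A_i$.

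For even $i$ let $\varphi_{i+1}$ be the projection onto $A_{i+1}=G/(N_i\cap\ker\varphi_i)$, and obtain $\varphi'_{i+1}$ from the universality of $G'$. For odd $i$ exchange the roles of the two groups. Then $G$ and $G'$ are both mapped isomorphically onto $\varprojlim A_i$. The markings correspond, since they are closed and have the same image in every $A_i$. □

Let $\mathcal F$ be the free product in theorem 2. By definition it is generated by homomorphisms $\iota_{\mathfrak p,c}:\Delta_{\mathfrak p}\to\mathcal F$, $c\in\mathcal C$. For a finite group $B$, composition with these identifies $\mathrm{Hom}(\mathcal F,B)$ with the set of families of locally constant maps

$$t_{\mathfrak p}:\mathcal C\longrightarrow\mathrm{Hom}(\Delta_{\mathfrak p},B),\qquad t_{\mathfrak p}=1\ \text{ for almost all }\mathfrak p.$$

There are only countably many such families, so $\mathcal F$ is countably based. We mark it by letting $\mathcal D_{\mathfrak p}(\mathcal F)$ be the set of all conjugates of the $\iota_{\mathfrak p,c}$.

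**Lemma 2.3** *The marked group $\mathcal F$ is universal.*

**Proof:** Let $\varphi$ and $\pi$ be as in (2.1)(iii), and let $\varphi$ be given by the family $(s_{\mathfrak p})$. Every non-empty fibre of $s_{\mathfrak p}$ can be divided into any finite number of non-empty open and closed subsets. Hence $s_{\mathfrak p}$ lifts to a locally constant map $t_{\mathfrak p}$ whose image consists of *all* elements of $\mathcal D_{\mathfrak p}(B)$ lying over $s_{\mathfrak p}(\mathcal C)$. Almost all $t_{\mathfrak p}$ are trivial, so we obtain $\psi:\mathcal F\to B$ with $\pi\psi=\varphi$.

The image of $t_{\mathfrak p}$ is invariant under conjugation by $N=\ker\pi$. Thus $N$ normalizes $\psi(\mathcal F)$, and so $\psi(\mathcal F)$ is normal in $B=N\psi(\mathcal F)$. Moreover, the image of $t_{\mathfrak p}$ meets every conjugacy class in $\mathcal D_{\mathfrak p}(B)$. Now (M2) shows that $\psi$ is surjective, and therefore $\psi\,\mathcal D_{\mathfrak p}(\mathcal F)=\mathcal D_{\mathfrak p}(B)$. □

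Next we define a marking of $G_F$. A $k$-embedding $\sigma:\bar k\to\bar k_{\mathfrak p}$ gives an injection

$$\sigma^*:\Delta_{\mathfrak p}\longrightarrow G_F,\qquad\delta\longmapsto\sigma^{-1}\delta\sigma .$$

By (1.7) its image is the decomposition group of the prime defined by $\sigma$.

For each prime of $k(a_{\mathfrak p})$ above $\mathfrak p$ we fix one $k$-embedding $k(a_{\mathfrak p})\to E_{\mathfrak p}$ which induces it. An embedding of a larger field into $\bar k_{\mathfrak p}$ is called *normalized* if it extends one of these. If $k(a_{\mathfrak p})\subseteq K\subseteq F$, then every prime of $K$ above $\mathfrak p$ is induced by exactly one normalized embedding of $K$, because $k(a_{\mathfrak p})$ is dense in $E_{\mathfrak p}$. Every $\sigma$ becomes normalized after composition with a suitable element of $G_{k_{\mathfrak p}}$, and this does not change the image of $\sigma^*$. We put

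$$\mathcal D_{\mathfrak p}(G_F)=\{\sigma^*\mid\sigma:\bar k\to\bar k_{\mathfrak p}\text{ normalized}\}.$$

This set is compact and invariant under conjugation. Condition (M1) holds because almost all completions of a finite Galois extension of $k$ lie in $E_{\mathfrak p}$. Condition (M2) is the definition of $F$.

**Proposition 2.4** *The marked group $G_F$ is universal.*

**Proof:** Let $\varphi:G_F\to A$ and $\pi:B\to A$ be as in (2.1)(iii), and let $N=\ker\pi$. Let $S$ be a finite set of primes, containing the archimedean ones, such that $\mathcal D_{\mathfrak p}(B)=\{1\}$ for $\mathfrak p\notin S$. Choose a finite extension $K|k$ inside $F$ which contains $a_{\mathfrak p}$ for all $\mathfrak p\in S$ and is so large that $\varphi$ extends to a homomorphism $\varphi:G_K\to A$.

*Local solutions at $S$.* Let $\mathfrak P$ be a prime of $K$ above $\mathfrak p\in S$. Choose a normalized $\sigma_{\mathfrak P}:\bar k\to\bar k_{\mathfrak p}$ inducing $\mathfrak P$. It identifies $K_{\mathfrak P}$ with $E_{\mathfrak p}$. Any other choice has the form $\sigma_{\mathfrak P}\gamma$ with $\gamma\in G_K$. Therefore $\mathcal D_{\mathfrak p}(A)$ is the union of the conjugacy classes of the homomorphisms $\varphi\sigma_{\mathfrak P}^*$, $\mathfrak P|\mathfrak p$.

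The prime $\mathfrak P$ splits completely in the infinite extension $F|K$, and all its prolongations give the same class. After enlarging $K$ we may thus assume that every class in $\mathcal D_{\mathfrak p}(A)$ comes from at least $\#\mathcal D_{\mathfrak p}(B)$ primes. Since $\pi$ is an epimorphism, we can then choose

$$\psi_{\mathfrak P}\in\mathcal D_{\mathfrak p}(B)\quad\text{with}\quad\pi\psi_{\mathfrak P}=\varphi\sigma_{\mathfrak P}^*$$

in such a way that every conjugacy class in $\mathcal D_{\mathfrak p}(B)$ occurs.

*Auxiliary primes.* By Čebotarev's theorem and remark 1 there are distinct primes $\mathfrak Q_b$ of $K$, $b\in B$, not above $S$, with two properties: $\varphi$ is unramified at $\mathfrak Q_b$ with Frobenius $\pi(b)$ for a suitable prolongation, and $E_{\mathfrak Q_b}$ contains the unramified extension of $K_{\mathfrak Q_b}$ of degree $\#B$. Let

$$\psi_{\mathfrak Q_b}:G_{K_{\mathfrak Q_b}}\longrightarrow B$$

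be the unramified homomorphism which maps the Frobenius to $b$.

Let $T$ consist of the primes above $S$ and the primes $\mathfrak Q_b$. We define a growing system $E'$ over $K$ by $E'_{\mathfrak P}=K_{\mathfrak P}$ for $\mathfrak P\in T$ and $E'_{\mathfrak P}=E_{\mathfrak P}$ otherwise. Then $K^{E'}\subseteq F$.

*The variety of solutions.* We use a quotient of a linear representation, in the manner of [8]. Let $V$ be the sum of two copies of the regular representation of $B$ over $K$, with $B$ acting on the right. Let $U\subseteq\mathbb{P}(V)$ be the open subset on which $B$ acts freely. An eigenspace of an element $b\neq1$ has codimension at least $\#B$ in $V$, so the complement of $U$ has codimension at least 2.

Let $M|K$ be the Galois extension with group $A$ defined by $\varphi$, and put

$$Y=U\times_K\mathrm{Spec}\,M,\qquad X=Y/B,$$

where $B$ acts diagonally. Then $Y\to X$ is a $B$-torsor. The variety $X$ is a twisted form of $U/N$, so it is smooth and geometrically irreducible. It fulfills (1.6)(b) with $\bar X=(\mathbb{P}(V)\times\mathrm{Spec}\,M)/B$.

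For an extension field $L$ of $K$, a point $x\in X(L)$ is represented by an element $u\in U(\bar L)$ such that

$$\gamma(u)=u\,\psi_x(\gamma)\quad\text{for all }\gamma\in G_L,$$

where $\psi_x:G_L\to B$ is a homomorphism lifting the restriction of $\varphi$ to $G_L$. The conjugacy class of $\psi_x$ is the class of the torsor $Y_x$. If $L$ is a local field, this class is a locally constant function of $x$.

Conversely, every lift $\psi$ occurs in this way. Indeed, by Hilbert's theorem 90 the vectors $v$ with $\gamma(v)=v\,\psi(\gamma)$ for all $\gamma$ form an $L$-structure of $V\otimes\bar L$, and so they are Zariski dense.

*The global solution.* We put

$$\Omega_{\mathfrak P}=\{x\in X(K_{\mathfrak P})\mid\psi_x\text{ is conjugate to }\psi_{\mathfrak P}\}\ \text{ for }\mathfrak P\in T,\qquad\Omega_{\mathfrak P}=\Omega_{\mathfrak P}(Y)\ \text{ for }\mathfrak P\notin T.$$

These sets are non-empty. For $\mathfrak P\notin T$ this is because $\varphi$ is trivial on $G_{E_{\mathfrak P}}$, so that the trivial homomorphism is a lift. By (1.6), applied to $K$ and $E'$, there is a point $x\in X(\bar k)$ whose closed point satisfies all $\Omega_{\mathfrak P}$. Its field of definition $L$ lies in $F$, and $\psi=\psi_x:G_L\to B$ lifts $\varphi$.

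Let $\sigma:\bar k\to\bar k_{\mathfrak p}$ be normalized and let $\mathfrak P$ be the induced prime of $K$. If $\mathfrak p\in S$, then $\psi\sigma^*$ is conjugate to $\psi_{\mathfrak P}$. If $\mathfrak p\notin S$, then $\psi\sigma^*=1$. For $\mathfrak P\notin T$ this is the definition of $\Omega_{\mathfrak P}(Y)$, and for $\mathfrak P=\mathfrak Q_b$ it holds because $\psi_{\mathfrak Q_b}$ is unramified of order dividing $\#B$. So for every $\mathfrak p$ the set $\psi\,\mathcal D_{\mathfrak p}(G_F)$ is contained in $\mathcal D_{\mathfrak p}(B)$ and meets all its conjugacy classes.

The primes $\mathfrak Q_b$ split completely in $L|K$, and the conditions there show that $\psi(G_L)$ meets every conjugacy class of $B$. Hence $\psi(G_L)=B$ by Jordan's lemma. Since $F|L$ is Galois, $\psi(G_F)$ is a normal subgroup of $B$, and by (M2) it equals $B$. Consequently $\psi\,\mathcal D_{\mathfrak p}(G_F)=\mathcal D_{\mathfrak p}(B)$ for all $\mathfrak p$. □

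We can now prove the results stated in the introduction. Theorem 2 consists of (1.7) and the following

**Theorem 2.5** *There is an isomorphism of marked groups $\theta:\mathcal F\xrightarrow{\sim}G_{k^E}$. If $\Delta_{\mathfrak p}\neq1$, then the groups $\theta\iota_{\mathfrak p,c}(\Delta_{\mathfrak p})$, $c\in\mathcal C$, are decomposition groups, exactly one for each prime of $k^E$ above $\mathfrak p$.*

**Proof:** Apply (2.2) with $A=1$ to the groups in (2.3) and (2.4). As $\theta$ respects the markings, the factors are mapped onto decomposition groups, and every decomposition group above $\mathfrak p$ is conjugate to one of them. Distinct primes of $\bar k$ have decomposition groups with trivial intersection, see [9] (12.1.3), so each factor belongs to only one prime. For $c\neq c'$ some finite quotient of $\mathcal F$ kills the factor at $c$ but not the one at $c'$. Hence these two factors are not conjugate. □

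**Corollary 2.6** *The Galois group of the maximal extension of $k^E$ which is unramified at all primes is a free profinite group of countably infinite rank.*

**Proof:** This group arises from $\mathcal F$ by replacing $\Delta_{\mathfrak p}$ with its unramified quotient $\hat{\mathbb{Z}}$ for finite $\mathfrak p$, and with $1$ for archimedean $\mathfrak p$. Its homomorphisms to a finite group $A$ are therefore the families of locally constant maps $s_{\mathfrak p}:\mathcal C\to A$, $\mathfrak p$ finite, almost all of which are trivial.

Suppose that the values of such a family generate $A$, and let $B\to A$ be a surjection of finite groups. For a non-empty finite set of primes, including those with $s_{\mathfrak p}\neq1$, lift $s_{\mathfrak p}$ to a map which takes all values over $s_{\mathfrak p}(\mathcal C)$. At the other primes take the trivial lift. The resulting homomorphism to $B$ is surjective. Thus every finite embedding problem has a proper solution, and by Iwasawa's theorem [4] a countably based profinite group with this property is free of countably infinite rank. □

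**Theorem 2.7** *Let $E$ be the system over $\mathbb{Q}$ from the example in section 1 and let $F=\mathbb{Q}^E$. There are infinitely many $S_3$-extensions $M_i|\mathbb{Q}$ such that the fields $F_i=FM_i$ have the properties stated in theorem 1.*

**Proof:** Let $S$ be the finite set consisting of 2 and the prime numbers with $f(p)<12$. For $p\notin S$ the field $E_p$ contains all quadratic extensions of $\mathbb{Q}_p$ and the unramified cubic extension. Consider the polynomial

$$P_t=X^3-X+t,\qquad 0\neq t\in\mathbb{Z},$$

where $t$ is divisible by so high a power of each $p\in S$ that $P_t$ splits over $\mathbb{Q}_p$. Its discriminant $4-27t^2$ is negative.

Modulo no prime does $P_t$ have a triple root $a$, since this would require $3a=0$ and $3a^2=-1$. Hence the splitting field of $P_t$ over $\mathbb{Q}_p$ is either unramified of degree at most 3, or of degree at most 2. Thus it lies in $E_p$ for every prime number $p$.

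Suppose that $M_1,\dots,M_{i-1}$ have been chosen. Take a prime $q\notin S$ which splits completely in all of them. The map $x\mapsto x^3-x$ on $\mathbb{F}_q$ is not injective, hence not surjective. So we can choose $t$ as above such that $P_t$ is irreducible modulo $q$. Its splitting field $M_i$ is an $S_3$-extension of $\mathbb{Q}$, different from the previous ones, in which complex conjugation is a transposition. The field $F_i=FM_i$ is Galois over $\mathbb{Q}$, with completion $E_p$ at $p$ and $\mathbb{C}$ at infinity. This gives (i).

The field $F$ is totally real and Galois over $\mathbb{Q}$. So the image of

$$\varphi_i:G_F\longrightarrow G(M_i|\mathbb{Q})\cong S_3$$

is a normal subgroup containing a transposition, and $\varphi_i$ is surjective. The marking induced on $S_3$ does not depend on $i$: it is trivial at the finite primes and consists of the three transpositions at infinity. By (2.2) and (2.4) there is an automorphism $\theta$ of the marked group $G_F$ with $\varphi_j\theta=\varphi_i$. It maps $G_{F_i}=\ker\varphi_i$ onto $G_{F_j}=\ker\varphi_j$.

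For every normalized $\sigma$ we have $\theta\sigma^*=\tau^*$ with a normalized $\tau$. On the decomposition group $\sigma^*(\Delta_p)$ the map $\theta$ is therefore conjugation by $\tau^{-1}\sigma\in G_{\mathbb{Q}}$. This gives (ii).

Finally let $i\neq j$. Then $M_i\cap M_j$ has degree at most 2 over $\mathbb{Q}$, so $\Gamma=G(M_iM_j|\mathbb{Q})\subseteq S_3\times S_3$ contains $A_3\times A_3$. The image of $G_F$ in $\Gamma$ is normal and contains a complex conjugation, which acts on $A_3\times A_3$ by inversion. Taking commutators, we see that this image contains $A_3\times A_3$. Thus

$$[F_iF_j:F]\geq18>6=[F_i:F],$$

and $F_i\neq F_j$. Being Galois over $\mathbb{Q}$, these fields are not isomorphic. □
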